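# Non-analytic flows on tori: a sharp criterion for the analyticity of their linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear flow with frequency $\omega$ on $\mathbb T^\ell$ is perturbed by $\varepsilon f$, where $f$ has a conical singularity of order $p$. We prove that the linearizing map and the counterterm are analytic in $\varepsilon$ if $\sum_{\nu\ne0}|\nu|^{1-p-\ell}/|\omega\cdot\nu|<\infty$. For Fourier coefficients $f_\nu=a|\nu|^{-p-\ell}$ this condition is also necessary. For a diophantine exponent $\tau$ it holds when $p>\tau+1-\ell$, hence for all $p>0$ for almost every $\omega$. The previous result required $p>3\tau+2$ and a special class of even perturbations. For arbitrary perturbations with more than $\tau+1$ derivatives, analyticity is recovered by letting the linearizing map transport the sources of the perturbation.

## 1. Introduction

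**1.1.** Consider $\ell\ge2$ harmonic oscillators with an interaction linear in the actions,

$$\mathcal H(A,\alpha)=A\cdot\big(\omega+\varepsilon f(\alpha)+N\big),\qquad (A,\alpha)\in\mathbb R^\ell\times\mathbb T^\ell. \tag{1.1}$$

Here $\mathbb T^\ell=\mathbb R^\ell/2\pi\mathbb Z^\ell$, and the components of $\omega$ are rationally independent. The angles obey $\dot\alpha=\omega+\varepsilon f(\alpha)+N$. One looks for a *counterterm* $N\in\mathbb R^\ell$ and a map $\Psi=\mathrm{id}+h$ carrying $\dot\psi=\omega$ into this flow:

$$\omega\cdot\partial h(\psi)=\varepsilon f(\psi+h(\psi))+N. \tag{1.2}$$

The usual hypothesis is the diophantine condition

$$C_0|\omega\cdot\nu|\ge|\nu|^{-\tau},\qquad \nu\in\mathbb Z^\ell\setminus\{0\}. \tag{1.3}$$

It forces $\tau\ge\ell-1$, and almost every $\omega$ satisfies it for every $\tau>\ell-1$.

For analytic $f$, Moser [M2] proved that $h$ and $N$ are analytic in $\varepsilon$. For finitely differentiable $f$ a solution exists for small real $\varepsilon$ [M1]. Pöschel [Po] lowered the required regularity to $\tau+1$ derivatives in an $L^2$ sense; see also [Pa], and [TL] for lacunary perturbations. These existence theorems do not give analyticity in $\varepsilon$.

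Bonetto, Gallavotti, Gentile and Mastropietro [BGGM2] found that analyticity in $\varepsilon$ can survive when $f$ is not analytic. They took $f_0=0$ and finite sums

$$f_\nu=\sum_{n\ge p+\ell}\frac{c_n+d_n(-1)^{\nu_1+\dots+\nu_\ell}}{|\nu|^n},\qquad p>3\tau+2, \tag{1.4}$$

and summed the Lindstedt series by means of parity cancellations between graphs. Their companion paper [BGGM1] treats KAM tori. We know of no later improvement of their result.

We replace the bound on $p$ by a condition that is necessary and sufficient in the basic example. We also remove the explicit form (1.4) and, for one singular point, the parity assumption.

The proof uses no graphs. A function holomorphic in a complex cone around a singular point can be composed with any complex map that fixes the point and is Lipschitz-close to the identity. We make this compatible with small divisors.

Several ingredients come from earlier work. The role of fixed singularities was observed in [BGGM1], §2, on one-dimensional examples without small divisors. Letting the sources move is modelled on the time analyticity of particle paths in ideal fluids with rough vorticity [FZ, CVW]. The iteration is based on Moser's analytic smoothing [M1], with norms averaged over complex strips as in [Po], where mean squares are used. Counting small divisors through their spacing is a classical device, see [R].

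**1.2.** The results are stated in the rest of this section. The small divisors are estimated in §2 and the singularity is smoothed in §3. The iteration is carried out in §4, and optimality is proved in §5. A comparison with [BGGM2] is in §6. Two elementary lemmas are proved in the appendices.

**1.3.** We write $|\cdot|$ for the Euclidean norm, $\langle\cdot\rangle$ for the average over $\mathbb T^\ell$, and $C^q$ for the Hölder spaces. Put

$$d(x)=\operatorname{dist}(x,2\pi\mathbb Z^\ell),\qquad \Omega_\kappa=\{x+iy\in\mathbb C^\ell:\ |y|<\kappa\,d(x)\}.$$

A continuous real function $K$ on $\mathbb T^\ell$ is *conical of order* $p>0$ if there are $\kappa\in(0,1]$ and $M$ such that:

1. $K$ extends to a bounded holomorphic function on $\Omega_\kappa$;
2. for each $r>0$ there is a polynomial $P_r$ of degree at most $p$ with

$$|K(z)-P_r(z)|\le M r^p(1+|z|/r)^{p+1},\qquad z\in\Omega_\kappa. \tag{1.5}$$

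Vectors and matrices are conical if their entries are. Given the first condition, the second holds whenever $K(z)=P(z)+O(|z|^p)$ at the origin for a single polynomial $P$. The dependence on $r$ serves to admit logarithms at integer $p$.

The basic example is

$$\phi_b(\alpha)=\sum_{\nu\ne0}|\nu|^{-b}e^{i\nu\cdot\alpha},\qquad b>\ell,$$

which is conical of every order $p\le b-\ell$ (Appendix A1).

An *analytic solution* is a pair $(h,N)$ of power series in $\varepsilon$, with real coefficients and no constant term, which converge near $\varepsilon=0$ in $C^1\times\mathbb R^\ell$ and solve the equation for small real $\varepsilon$. Finally, set

$$\mathcal S(t)=\sum_{\nu\ne0}\frac{|\nu|^{-t}}{|\omega\cdot\nu|}.$$

**1.4. Theorem.** *Let $p>0$, $b=p+\ell$ and $\mathcal S(b-1)<\infty$. Assume that either*

*(i) $f$ is conical of order $p$, or*

*(ii) $f(\alpha)=\sum_{s\in\{0,\pi\}^\ell}f^s(\alpha-s)$, with each $f^s$ even and conical of order $p$.*

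*Then (1.2) has an analytic solution. If (1.3) holds and $p>\tau+1-\ell$, then $\mathcal S(b-1)<\infty$, and the series for $h$ converges in $C^q$ for every $q<b-\tau$, in a disc independent of $q$.*

Case (ii) contains (1.4), because the factor $(-1)^{\nu_1+\dots+\nu_\ell}$ is a translation by $(\pi,\dots,\pi)$.

**1.5.** The corresponding motions of (1.1) are

$$\alpha(t)=\Psi(\psi+\omega t),\qquad A(t)=\big[D\Psi(\psi+\omega t)^{T}\big]^{-1}A_0 .$$

Indeed, differentiating the flow in $\psi$ shows that $D\Psi(\psi+\omega t)$ solves the variational equation, and the actions solve its adjoint. This holds for all $t$ if $p>1$, since then $f\in C^1$ by Lemma 3.1. If $p\le1$ it holds except at the finitely many times when the orbit meets a singular point.

Thus angles and actions are continuous functions on the torus, analytic in $\varepsilon$. This is the conclusion of Theorem 1.4 in [BGGM2].

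**1.6.** Theorem 1.4 follows from a result with no restriction on the singular set. Write $f=K*\mu$, where $K$ is a conical $\ell\times m$ matrix and $\mu$ is a finite $\mathbb R^m$-valued measure, the *source* of $f$. If $\Psi$ is allowed to transport the source, (1.2) becomes

$$\omega\cdot\partial h(\psi)=\varepsilon\int K\big(\Psi(\psi)-\Psi(s)\big)\,d\mu(s)+N. \tag{1.6}$$

This says that $\Psi$ linearizes $\omega+\varepsilon f_\varepsilon+N$, where $f_\varepsilon=K*(\Psi_*\mu)$ and $\Psi_*\mu$ is the image measure.

**1.7. Theorem.** *Let $K$ be conical of order $p>0$, $b=p+\ell$ and $\mathcal S(b-1)<\infty$. There is $\varepsilon_0>0$ such that, for every $\mu$ of total variation at most $1$, equation (1.6) has an analytic solution converging for $|\varepsilon|<\varepsilon_0$, with $|Dh|\le1/2$. The analytic solution is unique up to adding to $h$ a constant depending on $\varepsilon$. Under (1.3) the series for $h$ converges in the same disc in $C^q$, for every $q<b-\tau$.*

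Under (1.3) this applies to *every* $f\in C^{q}$ with $q>\tau+1$. Choose $\tau+1<b<q$. Then $(-\Delta)^{b/2}f$ is continuous, and $f-\langle f\rangle=\phi_b*\mu$ with $d\mu=(2\pi)^{-\ell}(-\Delta)^{b/2}f\,ds$. The mean $\langle f\rangle$ is absorbed in $N$, and the size of $\mu$ in $\varepsilon$.

**1.8. Theorem.** *Let $b>\ell$ and $a\in\mathbb R^\ell\setminus\{0\}$.*

*(a) For $f=a\phi_b$, equation (1.2) has an analytic solution if and only if $\mathcal S(b-1)<\infty$.*

*(b) Suppose that $\liminf_{\nu\to\infty}|\nu|^{t}|\omega\cdot\nu|=0$ for some $t>b-1$. Then for $f=a\phi_b$, with $a$ outside a hyperplane, there is no analytic solution even if convergence is required only in $C^0$.*

*(c) Let $\mathcal S(b-1)<\infty$ and let $f=\sum_j a_j\phi_b(\cdot-s_j)$ be a finite sum, with distinct $s_j$ and $a_j\ne0$. Then (1.2) has an analytic solution if and only if the solution of (1.6), with $K=\phi_b I$ and $\mu=\sum_j a_j\delta_{s_j}$, has $h(s_j)$ independent of $j$ for all small $\varepsilon$. In particular, for almost every $\xi\in\mathbb T^\ell$, there is no analytic solution for the even perturbation $f_\nu=a|\nu|^{-b}\cos(\nu\cdot\xi)$.*

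In (b), equation (1.2) means that each curve $t\mapsto\Psi(\psi+\omega t)$ is an orbit.

## 2. Infrared bounds

**2.1. Lemma.** *Let $t>\ell-1$.*

*(a) If (1.3) holds with $\tau<t$, then $\mathcal S(t)<\infty$.*

*(b) If $\mathcal S(t)=\infty$, then for every $Q>1$ there are nonzero integer vectors $\nu_1,\nu_2,\dots$ with*

$$|\nu_{i+1}|\ge Q|\nu_i|,\qquad |\omega\cdot\nu_{i+1}|\le Q^{-1}|\omega\cdot\nu_i|,\qquad \sum_i\frac{|\nu_i|^{-t}}{|\omega\cdot\nu_i|}=\infty .$$

The proof is in Appendix A2.

**2.2.** For $0<r\le1$ let $T_r=\{z\in\mathbb C^\ell/2\pi\mathbb Z^\ell:|\operatorname{Im}z|<r\}$, and define

$$\|g\|_r=\frac1{\operatorname{vol}T_r}\int_{T_r}|g|,\qquad \Lambda(r)=\sum_{\nu\ne0}\frac{e^{-r|\nu|/4}}{|\omega\cdot\nu|}.$$

We use the scales $r_n=16^{-n}$. For $t>0$ one has $\sum_n r_n^te^{-r_n|\nu|/4}\le C_t|\nu|^{-t}$, so

$$\sum_{n\ge0}r_n^t\Lambda(r_n)\le C_t\,\mathcal S(t). \tag{2.1}$$

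**2.3. Lemma.** *Let $g$ be holomorphic on $T_r$. With $C$ depending only on $\ell$:*

*(a) $|\langle g\rangle|\le\|g\|_r$ and $\sup_{\mathbb T^\ell}|g|\le Cr^{-\ell}\|g\|_r$.*

*(b) If $\langle g\rangle=0$, the solution of $\omega\cdot\partial u=g$ with $\langle u\rangle=0$ satisfies $|u|\le4^\ell\Lambda(r)\|g\|_r$ on $T_{r/4}$.*

*(c) If $|u|\le\theta r$ on $T_{r/16}$ and $\theta\le1/8$, then $\|g\circ(\mathrm{id}+u)-g\|_{r/16}\le C\theta\|g\|_r$.*

*Proof.* For $|y|<r$ we have $|g_\nu|e^{-\nu\cdot y}\le\langle|g(\cdot+iy)|\rangle$. For $\nu=0$, averaging over $y$ gives the first bound in (a). The second follows from the mean value property on balls of radius $r$.

For $\nu\ne0$, integrate instead over the ball with centre $-3r\nu/(4|\nu|)$ and radius $r/4$. This gives $|g_\nu|\le4^\ell e^{-r|\nu|/2}\|g\|_r$, and (b) follows.

For (c), Cauchy's estimate and the mean value property give

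$$|g(z+u(z))-g(z)|\le C\theta\,r^{-2\ell}\int_{|z'-z|<r/2}|g(z')|,\qquad z\in T_{r/16}.$$

Integrate in $z$ and use Fubini's theorem. ∎

## 3. Ultraviolet bounds

We need entire approximations of $K$ that are accurate on a cone, not only on a strip.

**3.1. Lemma.** *Let $K$ be conical of order $p$ and put $\kappa_1=\kappa/32$. There are entire periodic functions $K_r$, $0<r\le1$, real on $\mathbb T^\ell$, such that $K_r\to K$ uniformly on $\mathbb T^\ell$ as $r\to0$, and*

$$|K_{r/16}(z)-K_r(z)|\le Cr^p\Big(1+\frac{d(x)}r\Big)^{-\ell-1}\qquad\text{for } z=x+iy,\ \ |y|\le\kappa_1d(x)+r. \tag{3.1}$$

*In particular $K\in C^q$ for every $q<p$.*

*Proof.* Fix an integer $k\ge p+\ell+1$. Let $G$ be the inverse Fourier transform of $e^{-|\xi|^2/4}\sum_{j<k}(|\xi|^2/4)^j/j!$. It is a real polynomial times $e^{-z\cdot z}$. Put $G_r(z)=r^{-\ell}G(z/r)$ and

$$K_r(z)=\int_{\mathbb R^\ell}G_r(z-\zeta)K(\zeta)\,d\zeta .$$

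Convolution with $G_r$ reproduces polynomials of degree less than $k$, also at complex $z$. By periodicity we may assume $|x|=d(x)=:d$.

*Near the singularity.* Subtracting $P_r$ under the integral and using (1.5), we get for each fixed $L$

$$|K_{r'}(z)-P_r(z)|\le C_Lr^p\qquad\text{if } |z|\le Lr,\quad r/16\le r'\le r. \tag{3.2}$$

*Away from the singularity.* Let $d>0$ and $|y|\le2\kappa_1d$. Put $\rho=\kappa d/8$, so that $|y|\le\rho/2$. The complex ball of radius $4\rho$ about $x$ lies in $\Omega_\kappa$, and there $F=K-P_d$ is bounded by $Cd^p$. Let $\Pi$ be the Taylor polynomial of $F$ at $z$ of degree $k-1$. Then

$$K_r(z)-K(z)=\int G_r(z-\zeta)\,(F-\Pi)(\zeta)\,d\zeta .$$

By Cauchy's theorem on each line parallel to $y$, we may integrate over the contour

$$\zeta(t)=x+t+iy\,(1-|t|/\rho)_+,\qquad t\in\mathbb R^\ell .$$

The deformation takes place inside the above ball, and its Jacobian is bounded.

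On this contour $|\operatorname{Im}(z-\zeta)|\le|t|/2$, so $|G_r(z-\zeta)|\le Cr^{-\ell}e^{-|t|^2/2r^2}$. Moreover $|F-\Pi|\le Cd^p(|t|/d)^k$. For $|t|\le\rho$ this is Taylor's formula with Cauchy's estimates. For $|t|\ge\rho$ it holds for $F$ by (1.5) and for $\Pi$ by Cauchy's estimates. Hence

$$|K_r(z)-K(z)|\le Cd^p(r/d)^k\qquad\text{if } |y|\le2\kappa_1d. \tag{3.3}$$

Now let $|y|\le\kappa_1d+r$. If $d\ge r/\kappa_1$, then (3.3) applies and gives (3.1). Otherwise $|z|\le(2+1/\kappa_1)r$, and (3.2) gives (3.1).

On the real torus, (3.3) for $d\ge r$, and (3.2) with (1.5) for $d\le r$, give $|K_r-K|\le Cr^p$. The last assertion follows from (3.1) and Cauchy's estimates. ∎

**3.2. Remark.** The right side of (3.1) has maximum of order $r^p$, but average of order $r^{p+\ell}=r^b$. Lemma 2.3 involves only averages.

## 4. The iteration

The positions of the sources in (1.6) depend on the unknown. At scale $r$ their corrections are too large to be treated as errors. We absorb them in an auxiliary parameter $\sigma$, which is set to zero at the end.

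**4.1.** Let $E=C^0(\mathbb T^\ell;\mathbb C^\ell)$ with the supremum norm, and let $B_r$ be its open ball of radius $r$. Put $\mathcal U_r=T_r\times B_r$, with the maximum of the two norms.

We use two standard facts [Mu]. Cauchy's estimates hold for holomorphic maps between Banach spaces. A locally bounded map into $E$ is holomorphic if its point evaluations are holomorphic on complex lines.

We shall construct functions $W_n=(h_n(\psi,\sigma),N_n(\sigma))$, bounded and holomorphic on $\mathcal U_{r_n}\times\{|\varepsilon|<\varepsilon_0\}$ and real for real arguments. The variable $\varepsilon$ is omitted, and all bounds are uniform in it. Pairs carry the maximum norm, and $D$ denotes the derivative in $\psi$. Set

$$\Psi_n=\psi+h_n,\qquad \beta_n(s,\sigma)=\Psi_n\big(s+\sigma(s),\sigma\big),$$

and define the error $g_n(\psi,\sigma)$ by

$$D\Psi_n\,(\omega+g_n)=\omega+\varepsilon\int K_{r_n}\big(\Psi_n-\beta_n(s,\sigma)\big)\,d\mu(s)+N_n. \tag{4.1}$$

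For a small $\eta>0$ put

$$\theta_n=\big(4^{\ell+1}+2/\Lambda(1)\big)\,\eta\,r_n^{b-1}\Lambda(r_n).$$

By (2.1), $\sum_n\theta_n\le C\eta\,\mathcal S(b-1)$. We require $32\sum_n\theta_n\le\kappa_1/2$.

Let $L_n$ be the Lipschitz constant of $W_n$ on $\mathcal U_{r_n}$. The inductive bounds are

$$\|g_n(\cdot,\sigma)\|_{r_n}\le\eta r_n^b\quad(\sigma\in B_{r_n}),\qquad L_n\le32\sum_{j<n}\theta_j. \tag{4.2}$$

Start with $W_0=0$. Then $|g_0|\le C|\varepsilon|$, so (4.2) holds if $\varepsilon_0/\eta$ is small. Below we drop the index $n$ and write $+$ for $n+1$. The constants $C$ do not depend on $n$, $\eta$ or $\mu$.

**4.2.** *The linear equation.* The matrix $J=(D\Psi)^{-1}$ satisfies $|J-I|\le1/2$. Put

$$\lambda(\sigma)=-\langle J\rangle^{-1}\langle g\rangle,\qquad \bar g=g+J\lambda .$$

Then $|\lambda|\le2\eta r^b$, $\langle\bar g\rangle=0$ and $\|\bar g\|_r\le4\eta r^b$. Let $u(\psi,\sigma)$ solve $\omega\cdot\partial u=\bar g$ with zero average. By Lemma 2.3(b), $u$ is holomorphic in all variables and

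$$|u|\le\theta r,\quad|\lambda|\le\theta r\qquad\text{on } T_{r/4}\times B_r. \tag{4.3}$$

**4.3.** *The change of parameter.* For $\sigma'\in B_{r/8}$ consider the equation for $v\in E$

$$v(s)=u\big(s+\sigma'(s),\ \sigma'+v\big). \tag{4.4}$$

By (4.3) and Cauchy's estimate, the right side maps the closed ball of radius $r/8$ into itself, with Lipschitz constant at most $2\theta$. The fixed point $v$ satisfies $\|v\|\le\theta r$. It is holomorphic in $(\sigma',\varepsilon)$, being the uniform limit of the iterates.

With $\sigma=\sigma'+v$, define

$$\Psi_+(\psi,\sigma')=\Psi\big(\psi+u(\psi,\sigma),\sigma\big),\qquad N_+(\sigma')=N(\sigma)+\lambda(\sigma).$$

Equation (4.4) says that $s+\sigma'(s)+u(s+\sigma'(s),\sigma)=s+\sigma(s)$. Therefore the sources have not moved:

$$\beta_+(s,\sigma')=\beta(s,\sigma). \tag{4.5}$$

We can write $W_+=W\circ(\mathrm{id}+U)+V$, where

$$U(\psi,\sigma')=(u(\psi,\sigma),v),\qquad V(\psi,\sigma')=(u(\psi,\sigma),\lambda(\sigma)).$$

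Both maps are bounded by $\theta r$ on $\mathcal U_{r/8}$, so their Lipschitz constants on $\mathcal U_{r_+}$ are at most $16\theta$. Hence

$$L_+\le L(1+16\theta)+16\theta\le L+32\theta,\qquad |W_+-W|\le2\theta r\quad\text{on }\mathcal U_{r_+}. \tag{4.6}$$

This proves the second bound in (4.2), and in particular $L_+\le\kappa_1/2$.

**4.4.** *The new error.* Fix $\sigma'\in B_{r_+}$ and put $\Phi=\mathrm{id}+u(\cdot,\sigma)$. Consider the vector field

$$X(z)=\omega+\varepsilon\int K_r\big(z-\beta(s,\sigma)\big)\,d\mu(s)+N_+(\sigma').$$

By (4.1), $X\circ\Psi=D\Psi\,(\omega+\bar g)$. Compose with $\Phi$, and use $D\Phi\,\omega=\omega+\bar g$ and (4.5). This gives

$$g_+=(D\Phi)^{-1}(\bar g\circ\Phi-\bar g)+\varepsilon(D\Psi_+)^{-1}\int(K_{r_+}-K_r)(Z)\,d\mu(s), \tag{4.7}$$

where $Z=\Psi_+(\psi,\sigma')-\Psi_+(s+\sigma'(s),\sigma')$.

Both inverse matrices in (4.7) have norm at most $2$. By Lemma 2.3(c), the first term has $\|\cdot\|_{r_+}$-norm at most $C\theta\eta r^b$.

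For the second term let $\psi\in T_{r_+}$ and $d_s=d(\operatorname{Re}\psi-s)$. The Lipschitz bound on $h_+$ gives

$$|Z-(\operatorname{Re}\psi-s)|\le2r_++L_+(d_s+2r_+)\le L_+d_s+3r_+ .$$

Thus $d(\operatorname{Re}Z)\ge d_s/2-3r_+$. Since $L_+\le\kappa_1/2$ and $r_+=r/16$, it follows that

$$|\operatorname{Im}Z|\le\kappa_1d(\operatorname{Re}Z)+r,\qquad 1+\frac{d(\operatorname{Re}Z)}r\ge\frac12\Big(1+\frac{d_s}r\Big).$$

So (3.1) applies, although $\Psi_+$ need not be real on $\mathbb T^\ell$. The integrand in (4.7) is at most $Cr^p(1+d_s/r)^{-\ell-1}$, whose average in $\psi$ is at most $Cr^b$. By Fubini's theorem,

$$\|g_+\|_{r_+}\le C_1(\theta\eta+|\varepsilon|)\,r^b .$$

Choose $\eta$ so small that also $2C_1\theta_n\le16^{-b}$ for all $n$. Then choose $\varepsilon_0$ so small that also $2C_1\varepsilon_0\le16^{-b}\eta$. This proves the first bound in (4.2) and completes the induction.

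**4.5.** *Convergence.* Set $\sigma=0$. By (4.6) and Cauchy's estimates, for $q\ge1$,

$$\|W_{n+1}-W_n\|_{C^q(\mathbb T^\ell)}\le C_q\,r_n^{b-q}\Lambda(r_n).$$

By (2.1) this is summable for $q=1$. Under (1.3) it is summable for $q<b-\tau$, by Lemma 2.1(a).

The convergence is uniform in $|\varepsilon|<\varepsilon_0$. Hence the limit $(h,N)$ is holomorphic in $\varepsilon$ with values in these spaces. It is real for real $\varepsilon$, vanishes at $\varepsilon=0$, and satisfies $|Dh|\le1/2$.

By Lemma 2.3(a), $|g_n|\le C\eta r_n^p\to0$ on $\mathbb T^\ell$. For real $\varepsilon$, letting $n\to\infty$ in (4.1) gives (1.6).

**4.6.** *Uniqueness.* Let $h,\tilde h$ be real, with $|Dh|,|D\tilde h|\le1/2$, and let $d=d(\psi-s)>0$. The two corresponding arguments of $K$ in (1.6) lie within $d/2$ of $\psi-s$. They differ by at most $d\,\|h-\tilde h\|_{C^1}$, and $|DK|\le C/d$ between them by Cauchy's estimate. So the integral in (1.6) is a Lipschitz function of $h$, from $C^1$ to $C^0$.

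Take two analytic solutions with zero average that agree below order $k$. By the Lipschitz bound, the differences of their coefficients of order $k$ satisfy $\omega\cdot\partial\,\delta h=\delta N$. Hence both differences vanish, and by induction the solutions coincide. Theorem 1.7 is proved. ∎

**4.7.** *Proof of Theorem 1.4.* In case (i) take $K=f$ and $\mu=\delta_0$. Subtract from $h$ the constant $h(0)$. Then (1.6) is (1.2).

In case (ii) let $K$ have columns $f^s$, and let $\mu=\sum_s e_s\delta_s$, where the $e_s$ are the coordinate vectors. Rescaling $\varepsilon$ normalizes the total variation. Choose the solution with $\langle h\rangle=0$.

Since the $f^s$ are even and $-s=s$ on the torus, $-h(-\psi)$ solves (1.6) with the same $N$. By uniqueness $h$ is odd, so it vanishes on $\{0,\pi\}^\ell$. Again (1.6) is (1.2). The statement about (1.3) follows from Lemma 2.1(a) and Theorem 1.7. ∎

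## 5. Optimality

We prove Theorem 1.8. For $f=a\phi_b$, the first order coefficient of any analytic solution is $aw$ plus a constant, where

$$w(\psi)=\sum_{\nu\ne0}\frac{|\nu|^{-b}}{i\,\omega\cdot\nu}\,e^{i\nu\cdot\psi}. \tag{5.1}$$

**5.1.** *Proof of (a).* Sufficiency is Theorem 1.4. For necessity we show that $\partial w$ cannot be bounded if $\mathcal S(b-1)=\infty$. We adapt Sidon's argument with Riesz products [Z].

Choose $Q\ge3$ with $2^b/(Q-2)\le1/(2\sqrt\ell)$. Take the vectors $\nu_i$ of Lemma 2.1(b) with $t=b-1$, and put $c_i=|\nu_i|^{1-b}/|\omega\cdot\nu_i|$. Passing to a subsequence, we keep $\sum c_i=\infty$ and have $|e\cdot\nu_i|\ge|\nu_i|/\sqrt\ell$ for one fixed coordinate vector $e$.

Suppose that $F=e\cdot\partial w$ is bounded. Its Fourier coefficients $F_\nu=(e\cdot\nu)|\nu|^{-b}/(\omega\cdot\nu)$ are real and even in $\nu$. The product

$$R(\psi)=\prod_{i\le n}\big(1+\operatorname{sign}(F_{\nu_i})\cos(\nu_i\cdot\psi)\big)$$

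is nonnegative and has average $1$. Its frequencies $\pm\nu_i$ contribute at least $\ell^{-1/2}\sum_{i\le n}c_i$ to $\langle FR\rangle$.

Every other nonzero frequency $\nu$ of $R$ is a signed sum of at least two of these vectors. Let $i$ be the largest index occurring and $j<i$ the smallest. Then

$$|\nu|\ge\tfrac12|\nu_i|,\qquad|\omega\cdot\nu|\ge\tfrac12|\omega\cdot\nu_j|\ge\tfrac12Q^{i-j}|\omega\cdot\nu_i|,$$

so $|F_\nu|\le2^bQ^{j-i}c_i$. For given $i$ and $j$, the absolute values of the corresponding coefficients of $R$ add up to $2^{i-j-1}$. Therefore

$$\sup|F|\ge\langle FR\rangle\ge\Big(\frac1{\sqrt\ell}-\frac{2^b}{Q-2}\Big)\sum_{i\le n}c_i\ge\frac1{2\sqrt\ell}\sum_{i\le n}c_i .$$

Letting $n\to\infty$ gives a contradiction. ∎

**5.2.** *Proof of (b).* Suppose there is a solution analytic in $C^0$, and let $\varepsilon$ be real and small. The component of $h$ orthogonal to $a$ is bounded and has constant derivative along $\omega$, so it is constant. Write $h=au+\text{const}$, with $u$ scalar. We first show that $\Psi$ preserves order in the direction $a$.

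For $\delta>0$ put

$$Y(t)=\delta+u(\psi+\delta a+\omega t)-u(\psi+\omega t).$$

Then $aY(t)$ is the difference of two orbits in $\mathbb R^\ell$. We claim that if $Y(t_0)=0$, then $Y=0$ near $t_0$. Away from $2\pi\mathbb Z^\ell$ this is local uniqueness for a Lipschitz field.

Suppose instead that the orbits meet at a lattice point. Their velocities are within $|\omega|/2$ of $\omega$. So, for $t$ near $t_0$, the segment joining them stays at distance at least $|\omega||t-t_0|/2$ from the lattice. By Appendix A1, $|\partial\phi_b|\le Cd^{\gamma-1}$ with $\gamma=\min(b-\ell,1)>0$. Hence $|\dot Y|\le C|t-t_0|^{\gamma-1}|Y|$, and Gronwall's inequality proves the claim.

Thus $Y$ vanishes everywhere or nowhere. Its time average is $\delta$, so $Y>0$. The function $\delta+u(\psi+\delta a)-u(\psi)$ is therefore positive with average $\delta$, and its Fourier coefficients are bounded by $\delta$. Letting $\delta\to0$ gives

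$$|a\cdot\nu|\,|u_\nu(\varepsilon)|\le1\qquad\text{for small real }\varepsilon. \tag{5.2}$$

By convergence in $C^0$, there is an interval $[-\varepsilon_1,\varepsilon_1]$ on which $u_\nu(\varepsilon)$ differs from its Taylor polynomial of degree $k$ by at most $C2^{-k}$, uniformly in $\nu$. We may assume that (5.2) holds there.

Bernstein's inequality bounds the derivative at $0$ of this polynomial by $k/\varepsilon_1$ times its maximum on the interval. Taking $k=\lceil\log_2(2|\nu|)\rceil$ and using (5.1), we obtain

$$|a\cdot\nu|\,\frac{|\nu|^{-b}}{|\omega\cdot\nu|}\le C\log(2|\nu|). \tag{5.3}$$

By hypothesis there is a sequence $\nu\to\infty$ with $|\omega\cdot\nu|\le|\nu|^{-t}$ and $t>b-1$. We may assume that $\nu/|\nu|$ tends to a unit vector $e_*$. If $a\cdot e_*\ne0$, this contradicts (5.3). ∎

**5.3.** *Proof of (c).* If the values $h(s_j)$ coincide, subtracting their common value turns (1.6) into (1.2).

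Conversely, let $(h_\varepsilon,N_\varepsilon)$ be an analytic solution of (1.2). For each fixed $\psi$, the function

$$f(\Psi_\varepsilon(\psi))=\varepsilon^{-1}\big(\omega\cdot\partial h_\varepsilon(\psi)-N_\varepsilon\big)$$

is analytic in $\varepsilon$. By Appendix A1, $f$ is not analytic along any analytic arc passing through $s_j$ with nonzero velocity. Hence $\partial_\varepsilon\Psi_\varepsilon(\psi)=0$ whenever $\Psi_\varepsilon(\psi)=s_j$.

The $C^1$ curve $\varepsilon\mapsto\Psi_\varepsilon^{-1}(s_j)$ therefore has zero derivative, so $h_\varepsilon(s_j)=0$ for all $j$. Thus $h$ also solves (1.6), and the equivalence follows from uniqueness.

Now let $f=\frac a2[\phi_b(\cdot-\xi)+\phi_b(\cdot+\xi)]$ with $2\xi\ne0$. The first order coefficient of $h$ is $\frac a2[w(\psi-\xi)+w(\psi+\xi)]$ plus a constant. Since $w$ is odd, its values at $\xi$ and $-\xi$ differ by $a\,w(2\xi)$.

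On each line $\psi+\mathbb R\omega$ that misses the lattice, $w$ is analytic, with derivative $\phi_b$. It is not constant there, because the line is dense in the torus. By Fubini's theorem the zero set of $w$ has measure zero. So for almost every $\xi$ there is no analytic solution. ∎

## 6. Comparison with the graph expansion

**6.1.** For the class (1.4), the two results compare as follows.

| | [BGGM2] | Theorem 1.4 |
|---|---|---|
| Condition under (1.3) | $p>3\tau+2$ | $p>\tau+1-\ell$ |
| Condition for almost every $\omega$ | $p>3\ell-1$ | $p>0$ |
| $h$ is analytic with values in $C^q$ for | $q<p-3\tau-2$ | $q<p+\ell-\tau$ |

For $f=a\phi_b$, §5.1 shows that the whole series converges in $C^1$ as soon as its first term is Lipschitz.

The parity hypothesis of [BGGM2] keeps the two singular points of (1.4) fixed. With one singular point, the normalization $h(0)=0$ does this without parity. With singular points in general position, evenness is not enough, by Theorem 1.8(c).

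**6.2.** Parts (a) and (c) of Theorem 1.8 concern analyticity of $h$ in $C^1$. In $C^0$, part (b) identifies the critical exponent for generic $a$ but leaves the borderline case open. We make no claim that $N$ alone fails to be analytic in these cases, and we do not treat the KAM tori of [BGGM1].

## Appendix A1. The functions $\phi_b$

Let $p=b-\ell>0$. We use Ewald's splitting. Insert

$$\Gamma(b/2)\,|\nu|^{-b}=\int_0^\infty t^{b/2-1}e^{-t|\nu|^2}\,dt$$

in the series for $\phi_b$, and apply Poisson summation for $t\le1$. Up to an entire periodic function, $\Gamma(b/2)\phi_b(z)$ equals

$$\pi^{\ell/2}\sum_{k\in\mathbb Z^\ell}\mathcal J\big(\tfrac14(z-2\pi k)\cdot(z-2\pi k)\big),\qquad \mathcal J(\zeta)=\int_0^1t^{p/2-1}e^{-\zeta/t}\,dt .$$

For $\operatorname{Re}\zeta>0$, the function $\mathcal J$ is holomorphic and bounded by $(2/p)e^{-\operatorname{Re}\zeta}$. On $\Omega_{1/2}$ the $k$-th argument has real part at least $\frac3{16}|x-2\pi k|^2$. So $\phi_b$ is bounded and holomorphic on $\Omega_{1/2}$. The terms with $k\ne0$ have a holomorphic sum for $|z|<2$.

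Next, $\mathcal J(\zeta)=\zeta^{p/2}\int_\zeta^\infty s^{-p/2-1}e^{-s}\,ds$. The expansion of this incomplete gamma function shows that $\mathcal J$ is an entire function plus

$$\Gamma(-p/2)\,\zeta^{p/2}\quad\text{if } p/2\notin\mathbb N,\qquad -\frac{(-\zeta)^{p/2}}{(p/2)!}\log\zeta\quad\text{if } p/2\in\mathbb N .$$

Thus, near the origin, $\phi_b$ is a holomorphic function plus a nonzero multiple of $(z\cdot z)^{p/2}$, or of $(z\cdot z)^{p/2}\log(z\cdot z)$.

This gives (1.5) for every order below $p$, and for order $p$ in the first case. In the second case, for $r\le1$, include in $P_r$ the same multiple of $(z\cdot z)^{p/2}\log r^2$. The remainder is then at most $C|z|^p(1+|\log(|z|/r)|)$, which gives (1.5). For $r>1$ take $P_r=0$.

The gradient bound used in §5.2 follows from the same expansion.

Finally, along a real analytic arc through $0$ with nonzero velocity, $|x(t)|^2$ is $t^2$ times a positive analytic function. So $\phi_b(x(t))$ is an analytic function plus a nonvanishing analytic factor times $|t|^p$, or times $t^p\log|t|$ in the second case. It is not analytic at $t=0$.

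## Appendix A2. Proof of Lemma 2.1

For $n\ge0$ let $R_n$ be the least length of a nonzero $\nu$ with $|\omega\cdot\nu|\le2^{-n}$. The sequence $R_n$ is nondecreasing and tends to infinity.

The integer vectors with $|\omega\cdot\nu|\le2^{-n-1}$, including $0$, are $R_n$-separated and lie at bounded distance from the hyperplane $\omega^\perp$. At most $C(T/R_n)^{\ell-1}$ of the nonzero ones have $|\nu|\le T$, and none if $T<R_n$. Since $t>\ell-1$, the sum of $|\nu|^{-t}$ over the nonzero ones is at most $CR_n^{-t}$.

The vectors with $|\omega\cdot\nu|>1/2$ and $T/2<|\nu|\le T$ contribute at most $CT^{\ell-1-t}\log(2T)$ to $\mathcal S(t)$. This is summable over dyadic $T$. Therefore

$$\mathcal S(t)\le C+C\sum_{n\ge0}2^nR_n^{-t}. \tag{A2.1}$$

Under (1.3) we have $R_n\ge c\,2^{n/\tau}$, which proves (a).

For (b), the sum in (A2.1) diverges. Group the indices $n$ by the integer part of $\log_2R_n$, and let $n_i$ be the last index of the $i$-th nonempty group. That index accounts for a fixed fraction of the sum over its group, so $\sum_i2^{n_i}R_{n_i}^{-t}=\infty$.

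Choose $\nu_i$ of length $R_{n_i}$ with $|\omega\cdot\nu_i|\le2^{-n_i}$. Since $R_{n_i+1}>R_{n_i}$, we also have $|\omega\cdot\nu_i|>2^{-n_i-1}$. Hence, for $k\ge1$,

$$|\nu_{i+k}|\ge2^{k-1}|\nu_i|,\qquad|\omega\cdot\nu_{i+k}|\le2^{1-k}|\omega\cdot\nu_i| .$$

Take $2^{k-1}\ge Q$. One residue class of $i$ modulo $k$ has a divergent sum, and it is the required sequence. ∎
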